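# F-finite valuation rings of function fields: a proof by Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta and Smith proved that a nontrivial valuation ring of a function field over an F-finite field is F-finite if and only if it is divisorial. We give a short proof that uses no value groups, ramification theory or Abhyankar valuations. It also locates the divisor, which appears on every normal affine model inside the valuation ring $V$ that contains generators of $V$ over $V^p$.

## 1. The theorem and previous work

All rings have prime characteristic $p$. A ring $S$ is *F-finite* if it is a finite module over its subring $S^p$ of $p$-th powers. A domain $S$ is *Frobenius split* if there is an $S^p$-linear map $S\to S^p$ sending $1$ to $1$.

Let $k$ be an F-finite field and $K/k$ a finitely generated extension of transcendence degree $n$. Let $(V,\mathfrak m)$ be a valuation ring of $K$ with $k\subseteq V\neq K$. A *normal affine model* is an integrally closed, finitely generated $k$-subalgebra $A\subseteq K$ with fraction field $K$. The ring $V$ is *divisorial* if $V=A_P$ for some normal affine model $A$ and some prime $P$ of height one.

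**Theorem A (Datta–Smith).** *$V$ is F-finite if and only if it is divisorial.*

This is the main theorem of [DS16] in its corrected form [DS17, Theorem 0.1]. The original version, [DS16, Theorem 5.1], said "Abhyankar" in place of "divisorial" and is false. Section 3 recalls a counterexample and proves all the implications of the original version that are true.

### The known proof

The simplest previous proof that I know is the one in [DS17, §2]. Write $\Gamma$ for the value group of $V$ and $\kappa$ for its residue field. For F-finite $V$, that proof has five steps.

1. Bourbaki's theorem on finite extensions of valuation rings [B, VI, §8.5] gives $[\Gamma:p\Gamma][\kappa:\kappa^p]=[K:K^p]$.
2. The two factors are bounded separately, without assuming that $\Gamma$ or $\kappa/k$ is finitely generated. With Abhyankar's inequality, this shows that the valuation is Abhyankar.
3. Abhyankar's finite generation theorem gives $\Gamma\cong\mathbb Z^s$.
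4. One shows that $V$ is free over $V^p$, and computes $\dim_{\kappa^p}V/\mathfrak m^{[p]}$ separately for principal and nonprincipal $\mathfrak m$. This gives $s=1$.
5. Zariski's theorem on prime divisors produces a model.

Datta [D] later extended the numerical criterion behind step 2 to valuations with an F-finite Noetherian center. He also showed that a non-Noetherian F-finite valuation ring has no such center.

### What is new

We choose the model first and work with the center of $V$ on it. The center is a finitely generated ideal with a finitely generated residue field, so the finiteness questions about $\mathfrak m$, $\Gamma$ and $\kappa$ never arise. One application of Nakayama's lemma replaces steps 1–4, and step 5 is unnecessary because the model is already in hand.

The argument proves the following more precise statement, which I have not found in the literature.

**Theorem B.** *Let $A\subseteq V$ be a normal affine model and put $P=\mathfrak m\cap A$. If $A$ spans $V$ as a $V^p$-module, then $P$ has height one and $V=A_P$.*

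Two ingredients are shared with Datta and Smith. One is the classical degree formula (1) below, which we reprove. The other is the idea that the powers $1,t,\dots,t^{p-1}$ of a single element account for a factor $p$ in the degree. They use it in step 4 when $\mathfrak m$ is principal.

## 2. The proof

About valuation rings we use only that they are local and integrally closed, and that of any two elements one divides the other. Besides Nakayama's lemma and the Hilbert basis theorem, we use three textbook facts.

- The normalization of a finitely generated domain over a field is finitely generated [E, Corollary 13.13].
- For a prime $P$ of such a domain $A$, one has $\operatorname{ht}P=\operatorname{trdeg}\operatorname{Frac}A-\operatorname{trdeg}\operatorname{Frac}(A/P)$ [E, §13.1].
- A normal Noetherian local domain of dimension one is a discrete valuation ring (DVR) [AM, Proposition 9.2].

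We also need two elementary observations. First, if $L/k$ is a finitely generated field extension of transcendence degree $d$, then

$$[L:L^p]=p^d\,[k:k^p]. \tag{1}$$

For $E=k(x_1,\dots,x_d)$, a basis over $E^p$ consists of the products of a $k^p$-basis of $k$ with the monomials having all exponents less than $p$. In general $L$ is finite over such an $E$, and $[L:L^p][L^p:E^p]=[L:E][E:E^p]$. Frobenius gives $[L^p:E^p]=[L:E]$, and (1) follows.

Second, a finitely generated $k$-algebra $A$ is F-finite: the same products, formed from algebra generators, span it over $A^p$. Hence any ring $S\supseteq A$ that is spanned by $A$ over $S^p$ is F-finite.

**Proof of Theorem B.** By the second observation, $V$ is a finite $V^p$-module. Put $R=A_P\subseteq V$ and $\ell=R/PR$. Since $V\ne K$, we have $P\neq0$. Among finitely many generators of $P$, one divides all the others in $V$. Call it $t$. Then $t\in\mathfrak m$ and $PR\subseteq tV$.

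Lift a basis of $\ell$ over $\ell^p$ to $u_1,\dots,u_r\in R$, and put $M=\sum_i V^pu_i$. Then

$$A\subseteq R=\sum_i R^pu_i+PR\subseteq M+tV.$$

Since $A$ spans $V$ over $V^p$, we get $V=M+tV$. Substituting this equation into itself repeatedly gives

$$V=M+tM+\dots+t^{p-1}M+t^pV.$$

The element $t^p$ lies in the maximal ideal of the local ring $V^p$, so Nakayama's lemma removes the last term. Thus the $pr$ elements $t^ju_i$, with $0\le j<p$, span $V$ over $V^p$. They also span $K$ over $K^p$, because $a/b=ab^{p-1}/b^p$. Therefore

$$[K:K^p]\le p\,[\ell:\ell^p]. \tag{2}$$

By (1), this says that $\operatorname{trdeg}_k\ell\ge n-1$.

Hence the nonzero prime $P$ has height one, and $R$ is a DVR. If some $x\in V$ were not in $R$, then $x^{-1}\in PR\subseteq\mathfrak m$, which is impossible. So $V=R$. ∎

**Proof of Theorem A.** Suppose $V=A_P$ is divisorial. The identity $a/b=ab^{p-1}/b^p$ shows that $A$ spans $V$ over $V^p$, so $V$ is F-finite.

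Conversely, suppose $V$ is F-finite. Take finitely many generators of the $V^p$-module $V$. Add finitely many generators of the field extension $K/k$, inverting any that are not in $V$. Let $A$ be the normalization of the $k$-algebra generated by all these elements. Then $A$ is a normal affine model, and $A\subseteq V$ because $V$ is integrally closed. Theorem B applies. ∎

This completes the proof of the main theorem. It depends on nothing below.

**Remark.** Theorem B holds without a ground field, for any F-finite Noetherian normal domain $A\subseteq V$ with fraction field $K$. The proof of (2) is unchanged. One then uses Kunz's formula $[K:K^p]=p^{\operatorname{ht}P}[\ell:\ell^p]$, valid for primes of F-finite Noetherian domains [K, Proposition 2.3].

## 3. The other assertions of the original theorem

Let $v$ be the valuation of $V$, and put $s=\dim_{\mathbb Q}(\Gamma\otimes\mathbb Q)$ and $d=\operatorname{trdeg}_k\kappa$. The valuation is *Abhyankar* if $s+d=n$.

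Theorem 5.1 of [DS16] asserted that three conditions are equivalent and imply Frobenius splitting: $v$ is Abhyankar, $V$ is F-finite, and $V$ is free over $V^p$. All these properties hold for the trivial valuation, so we continue to assume $V\neq K$.

As noted in [DS17], Abhyankar does not imply F-finite. The monomial valuation on $k(x,y)$ with $v(x)=1$ and $v(y)=\sqrt2$ is Abhyankar but not discrete, so its ring is not F-finite by Theorem A. The next two results contain all the implications that survive.

**Corollary C.** *The following are equivalent:*

1. *$V$ is F-finite;*
2. *$V$ is free over $V^p$;*
3. *$v$ is Abhyankar and $\Gamma\cong\mathbb Z$.*

*When they hold, $V$ is Frobenius split.*

*Proof.* Suppose $V$ is F-finite, and use the notation of Section 2. Then $V=A_P$ is a DVR whose residue field has transcendence degree $n-1$, which gives condition 3. By (1), equality holds in (2). So the $pr$ generators $t^ju_i$ are linearly independent over $K^p$, which gives condition 2. If we choose $u_1=1$, the coefficient of $1$ in this basis is a Frobenius splitting.

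If $V$ is free over $V^p$, its rank is $[K:K^p]<\infty$, so it is F-finite.

Under condition 3 we have $d=n-1$. Choose a normal affine model $A\subseteq V$ containing lifts of a transcendence basis of $\kappa/k$. The residue field $\ell$ at $P=\mathfrak m\cap A$ has transcendence degree $n-1$. The last paragraph of the proof of Theorem B then gives $V=A_P$, which is F-finite. ∎

It remains to treat the splitting of nondiscrete Abhyankar valuation rings. Datta [D] proved this using local monomialization. We use the same coordinate projection as he does, but obtain the basis by counting. The numerical criterion below is due to Datta and Smith [DS17, §1].

**Proposition D.** *The valuation $v$ is Abhyankar if and only if $[\Gamma:p\Gamma][\kappa:\kappa^p]=[K:K^p]$. In that case $V$ is Frobenius split.*

*Proof.* We begin with a standard computation (compare [B, VI, §8.1]). Let $E\subseteq K$ be a subfield. Take finitely many $w_i\in K^\times$ with values distinct modulo $v(E^\times)$. Take finitely many $z_j\in V$ with residues linearly independent over the residue field of $E$. Then, for $a_{ij}\in E$,

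$$v\Big(\sum_{i,j}a_{ij}w_iz_j\Big)=\min_{i,j}v(a_{ij}w_i). \tag{3}$$

Indeed, dividing by a coefficient of least value shows that $v(\sum_j a_{ij}z_j)=\min_jv(a_{ij})$. The nonzero sums $w_i\sum_ja_{ij}z_j$ therefore have distinct values, and (3) follows. In particular, the $w_iz_j$ are linearly independent over $E$.

Now take elements $x_i\in K^\times$ with rationally independent values, and elements $y_j\in V$ with residues algebraically independent over $k$. In a polynomial $\sum_\alpha f_\alpha(y)x^\alpha$, each nonzero $f_\alpha$ evaluates to a unit, and the nonzero terms have distinct values. Hence the $x_i,y_j$ are algebraically independent, which shows $s+d\le n$. If we take $s$ elements $x_i$ and $d$ elements $y_j$, the same observation shows that $E=k(x,y)$ has value group isomorphic to $\mathbb Z^s$ and residue field $k(\bar y)$.

Suppose $s+d=n$. Then $K/E$ is finite, so by (3) both $[\Gamma:v(E^\times)]$ and $[\kappa:k(\bar y)]$ are finite. As $\Gamma$ is torsion-free, $\Gamma\cong\mathbb Z^s$. By (1),

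$$[\Gamma:p\Gamma][\kappa:\kappa^p]=p^{s+d}[k:k^p]=[K:K^p].$$

Conversely, we always have $[\Gamma:p\Gamma]\le p^s$ and $[\kappa:\kappa^p]\le p^d[k:k^p]$. To see this, note that finitely many elements distinct modulo $p\Gamma$ are distinct modulo $p\Gamma'$, where $\Gamma'$ is the free abelian group of rank at most $s$ that they generate. Likewise, finitely many elements independent over $\kappa^p$ are independent over $L^p$, where $L$ is the field they generate over $k$, and (1) applies to $L$. So the numerical equality forces $s+d\geq n$, and $v$ is Abhyankar.

Finally, assume the numerical equality. The subfield $K^p$ has value group $p\Gamma$ and residue field $\kappa^p$. Choose the $w_i$ so that their values represent $\Gamma/p\Gamma$, and the $z_j$ to lift a basis of $\kappa$ over $\kappa^p$, with $w_1=z_1=1$. By (3) and the equality, the $w_iz_j$ form a basis of $K$ over $K^p$. By (3) again, the coefficient of $1$ maps $V$ into $V\cap K^p=V^p$. This is a Frobenius splitting. ∎

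## Appendix. The companion results

For completeness, we prove the other three results announced in the abstract of [DS16]. Here $(V,\mathfrak m)$ is any valuation ring of characteristic $p$, with fraction field $K$. We write $q=p^e$ with $e\geq1$, and $\mathfrak m^N$ denotes an ordinary power of the ideal $\mathfrak m$.

For $0\neq c\in V$, let $\lambda_{c,q}\colon V^q\to V$ be the $V^q$-linear map with $1\mapsto c$. The ring $V$ is *F-pure* if $\lambda_{1,p}$ is pure. It is *F-pure regular* if for every $c\ne0$ some $\lambda_{c,q}$ is pure.

**Every valuation ring is F-pure.** We claim that $\lambda_{c,q}$ is pure if and only if $c\notin\mathfrak m^q$. Taking $c=1$ then gives F-purity.

Finitely generated ideals of $V$ are principal, so $c\in\mathfrak m^q$ exactly when $c=x^qy$ for some $x\in\mathfrak m$ and $y\in V$. In that case $\lambda_{c,q}$ becomes zero on tensoring with the residue field of $V^q$, so it is not pure.

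Suppose instead that $c\notin\mathfrak m^q$. If $a^qy=b^qc$ with $a,b,y\in V$ and $a\ne0$, then $b/a\in V$. Otherwise $a/b\in\mathfrak m$ and $c=(a/b)^qy$. Hence $y\in V^qc$, so the cokernel of $\lambda_{c,q}$ is torsion-free. A torsion-free module over a valuation ring is flat [B, VI, §3.6], and an injection with flat cokernel is pure. This proves the claim.

**$V$ is F-pure regular if and only if it is Noetherian.** By the claim, F-pure regularity means $\bigcap_N\mathfrak m^N=0$. This holds for fields and DVRs.

Conversely, suppose it holds and $\mathfrak m\neq0$. Choose $t\in\mathfrak m\setminus\mathfrak m^2$. Then $\mathfrak m=tV$, since an element $x\in\mathfrak m\setminus tV$ would give $t=x(t/x)\in\mathfrak m^2$. As $\bigcap_N t^NV=0$, every nonzero element is a unit times a power of $t$. So $V$ is a DVR.

**For a DVR with F-finite fraction field, Frobenius splitting, F-finiteness and excellence are equivalent.** This argument is essentially that of [DS16].

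If $V$ is F-finite, then $V/V^p$ is finite and torsion-free over the DVR $V^p$. It is therefore free, and $V$ is Frobenius split.

Conversely, extend a splitting $\phi$ to a $K^p$-linear map $K\to K^p$. Choose a $K^p$-basis $b_1,\dots,b_N$ of $K$ inside $V$. The map $x\mapsto(\phi(b_ix))_i$ embeds $V$ in $(V^p)^{\oplus N}$, because $\phi(Kx)=0$ forces $x=0$. Since $V^p$ is Noetherian, $V$ is F-finite.

Finally, F-finite Noetherian rings are excellent [K, Theorem 2.5]. An excellent domain has finite integral closure in every finite extension of its fraction field [G, 7.8.3(vi)]. Since $V$ is the integral closure of $V^p\cong V$ in $K$, excellence implies F-finiteness.
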